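\documentclass[12pt]{amsart}
\usepackage{amssymb}
\swapnumbers
\newtheorem{theorem}[subsection]{Theorem}
\newtheorem{lem}[subsection]{Lemma}
\newtheorem{prop}[subsection]{Proposition}
\numberwithin{equation}{subsection}
\def\AA{{\mathbf A}}
\def\CC{{\mathbf C}}
\def\FF{{\mathbf F}}
\def\GG{{\mathbf G}}
\def\PP{{\mathbf P}}
\def\QQ{{\mathbf Q}}
\def\RR{{\mathbf R}}
\def\ZZ{{\mathbf Z}}
\def\ee{{\mathbf e}}
\def\cA{{\mathcal A}}
\def\cB{{\mathcal B}}
\def\cH{{\mathcal H}}
\def\cL{{\mathcal L}}
\def\cM{{\mathcal M}}
\def\cN{{\mathcal N}}
\def\IC{{\rm IC}}
\DeclareMathOperator{\eu}{eu}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\discr}{discr}
\DeclareMathOperator{\gr}{gr}

\begin{document}

\title{Gauss sums and the Milnor fibre of a Coxeter discriminant}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We lift the recursion of Denef and Loeser for the monodromy zeta function of the discriminant of a finite Coxeter group to an identity of character sums. More precisely, Frobenius acts on each cohomology group of each Kummer sheaf on the complement of the discriminant by a scalar, which is an explicit product of Gauss sums. We deduce all the mixed Hodge numbers of the Milnor fibre: each eigenspace of the monodromy has a single Hodge type.
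\end{abstract}

\maketitle

\section{Introduction}

\subsection{}\label{cx}
Let $G$ be a finite Coxeter group acting on $V=\CC^n$, with degrees $d_1,\dots,d_n$ and with $N\ge1$ reflections. Choose an equation $\ell_s$ for the hyperplane of each reflection $s$. The discriminant $\Delta=\prod_s\ell_s^2$ is a weighted homogeneous function on the affine space $V/G$. Its Milnor fibre is the hypersurface $F=\{\Delta=1\}$ of $V/G$, and the monodromy $h:F\to F$ is induced by the scalar $\ee(1/2N)$, where $\ee(x)=\exp(2\pi\sqrt{-1}\,x)$. Put
$$Z(T,G)=\prod_i\det(1-Th^*,H^i(F,\QQ))^{(-1)^{i+1}}.$$
Let $S$ be a set of simple reflections and let $G_I$ be the subgroup generated by $I\subset S$. Denef and Loeser proved the following recursion in \cite{DL1}, and derived it from Macdonald's integral in \cite{DL3}.

\begin{theorem}[Denef--Loeser]\label{old}
With $I$ running over the non empty connected subgraphs of the Coxeter diagram,
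$$\prod_I Z(-T,G_I)^{(-1)^{|I|}}=\prod_{k=1}^n\frac{1-T^{d_k}}{1-T}.$$
\end{theorem}

This gives one Euler characteristic for each eigenvalue of $h^*$. An equivariant refinement is due to Denham and Lemire \cite{DeLe}. The groups $H^i(F)$ with their monodromy have been computed type by type \cite{Fr,DPS,DPSS,CS,Pa}, as has the two-parameter cohomology in type $B_n$ \cite{CMS}. These results are topological. Here we determine the Frobenius action and the Hodge numbers, for all $G$.

\subsection{}
Let $\FF$ be a field with $Q$ elements, of odd characteristic $p$. Fix a non trivial additive character $\psi$, let $\phi$ be the quadratic character, and put $g(\eta)=-\sum_{x\ne0}\eta(x)\psi(x)$, so that $g(1)=1$. A \emph{Coxeter arrangement} over $\FF$ is a triple $(V,G,q)$, where $V$ is an $\FF$-vector space of dimension $n$, $q$ is a non degenerate quadratic form, and $G\subset{\rm O}(q)$ is generated by reflections. We always assume $p\nmid|G|$. Such a triple lifts to characteristic zero (see \ref{lift}), so $S$ and the $d_k$ are defined. For a non degenerate subspace $X$ put
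$$\varepsilon(X)=\phi(\discr q_{|X})\,g(\phi)^{\dim X}.$$
Let $U=\{\Delta\ne0\}\subset V$. For a conjugacy class $c$ of reflections put $\Delta_c=\prod_{s\in c}4\ell_s^2/q(\ell_s)$, identifying $V$ with its dual by $q$. A \emph{parameter} is a family $\chi=(\chi_c)$ of characters of $\FF^\times$. Let $\cL$ be the Kummer sheaf on $U/G$ with trace function
$$\tau_\chi(y)=\phi(\Delta(y))\prod_c\chi_c(\Delta_c(y)).$$
In this notation the main theorem of \cite{DL2} reads as follows.

\begin{theorem}[Denef--Loeser]\label{mac}
If all the $\chi_c$ are equal to one character $\chi$, then
$$\sum_{y\in(U/G)(\FF)}\tau_\chi(y)\psi(q(y))=(-1)^n\varepsilon(V)\prod_{k=1}^n\frac{g(\chi^{d_k})}{g(\chi)}.$$
\end{theorem}

\subsection{}\label{defs}
The sum attached to the Milnor fibre has no additive character:
$$T_G(\chi)=\sum_{y\in(U/G)(\FF)}\tau_\chi(y).$$
Its cohomology is in general spread over many degrees. To describe it, consider the Poincar\'e polynomial of $G_I$ with one variable $t_c$ for each class. By \cite{Ma} it is a finite product over non zero multi-indices $m=(m_c)$,
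$$W_I(t)=\prod_m(1-t^m)^{k_I(m)},\qquad k_I(m)\in\ZZ .$$
Put $\chi^m=\prod_c\chi_c^{m_c}$ and $a(I)=\sum_{\chi^m=1}k_I(m)$. Choose $J\subset S$ of least cardinality such that $a(J)=a(S)$. Let $r=|J|$, let $V_J$ be the span of the roots of $G_J$, and put
$$\theta_G(\chi)=\varepsilon(V_J)\prod_m g(\chi^m)^{k_S(m)}.$$
We shall see that this does not depend on $J$. If all the $\chi_c$ equal one character $\chi$ of order $d>1$, then $a(I)$ is the number of degrees of $G_I$ divisible by $d$, and the last product is $\prod_k\bigl(g(\chi^{d_k})/g(\chi)\bigr)$.

\begin{theorem}\label{main}
For every parameter $\chi$ and every $i\in\ZZ$, the geometric Frobenius acts on $H_c^{2n-i}((U/G)_{\bar\FF},\cL)$ as the scalar $\theta_G(\chi)\,Q^{n-i}$. The dimension of this space is
$$h_i=(-1)^i\sum_{I\subset S,\ a(I)=a(S)-r+i}(-1)^{|I|}.$$
\end{theorem}

The trace formula and M\"obius inversion then give the lifted recursion.

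\begin{theorem}\label{rec}
Put $\Theta_G(\chi)=\theta_G(\chi)Q^{n-r+a(S)}$. Then
$$T_G(\chi)=\Theta_G(\chi)\sum_{I\subset S}(-1)^{|I|}Q^{-a(I)}
\quad\text{and}\quad
\sum_{I\subset S}(-1)^{|I|}\frac{T_{G_I}(\chi)}{\Theta_{G_I}(\chi)}=Q^{-a(S)}.$$
\end{theorem}

Theorem \ref{old} is the derivative at $Q=1$ of the second identity, for equal parameters (see \ref{concl}).

\subsection{}
Return to \ref{cx}. For $\beta\in\frac1{2N}\ZZ$ with $0\le\beta<1$, let $H^i(F)_\beta\subset H^i(F,\CC)$ be the eigenspace of $h^*$ for the eigenvalue $-\ee(\beta)$. Define $a(I)$ and $r$ as above, with equal parameters of order the denominator of $\beta$. Writing $\{x\}$ for the fractional part, put
$$t(\beta)=\frac r2+\sum_{k=1}^n\bigl(\{d_k\beta\}-\beta\bigr).$$

\begin{theorem}\label{hodge}
We have $H^i(F)_0=0$. For $\beta\neq0$, the space $H^i(F)_\beta$ has dimension
$$(-1)^i\sum_{I\subset S,\ a(I)\le a(S)-r+i}(-1)^{|I|}$$
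and is purely of Hodge type $\bigl(i-t(1-\beta),\,i-t(\beta)\bigr)$.
\end{theorem}

\subsection{}
The proof studies the perverse sheaf $K$ obtained by extending $\cL[n]$ by zero to $V/G$. In section \ref{s2} we compare the exponential sum of Theorem \ref{mac} with the hyperbolic stalks of Kapranov and Schechtman \cite{KS}. In section \ref{s3} we deduce that $K$ is multiplicity free with simple socle. The main step is in section \ref{s4}: every composition factor with smaller support comes from a Coxeter arrangement on a flat, with the same exponential sum. The parameters of that arrangement may be unequal even when those of $G$ are equal. Section \ref{s5} carries out the resulting induction, section \ref{s6} evaluates the constants, and section \ref{s7} treats Hodge numbers.

For symmetric groups the sums $T_G(\chi)$ are essentially the coefficients of Kubota's series over $\FF(T)$, which are known \cite{Ho}; Sawin \cite{Saw} treats such series with perverse sheaves. For equal parameters the integers $a(I)$ are the weights used in \cite{Pa}. Lemma \ref{wt} is a counterpart of Etingof's description of the support of the spherical module of a Cherednik algebra \cite{Et}. The reflection group on a flat used in section \ref{s4} plays a similar role for Cherednik algebras in \cite{LS}.

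\section{Coxeter arrangements and two exact functors}\label{s2}

\subsection{Strata}\label{lift}
By \cite[Proposition 1.6]{DL2}, $(V,G,q)$ lifts to a discrete valuation ring contained in $\CC$, and the resulting complex triple has a real form $V_\RR$ on which $q$ is positive definite. We fix such a lifting. The \emph{flats}, i.e.\ the intersections of reflection hyperplanes, are the fixed spaces of subgroups of $G$. As $p\nmid|G|$, these are images of averaging projectors. So flats and their stabilizers are the same in both characteristics, and $q$ is non degenerate on every flat.

Let $\pi:V\to Y=V/G$ be the projection. For a flat $X$, let $X^\circ$ be the complement of the smaller flats, and let $N_X\subset{\rm GL}(X)$ be the image of the stabilizer of $X$. This group acts freely on $X^\circ$. The \emph{strata} of $Y$ are the smooth affine varieties $\pi(X^\circ)=X^\circ/N_X$. Write $X_I=V^{G_I}$ and $Z_I=\pi(X_I^\circ)$; every stratum is of this form. We identify $C=\pi(V_\RR)$ with the closed chamber. Its faces are the cells $C_I\subset Z_I(\CC)$, of dimension $n-|I|$.

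\subsection{Sheaves}\label{comp}
We use coefficients $\bar\QQ_\ell\simeq\CC$, with $\ell\ne p$, and the theory of weights of \cite[\S5]{BBD}. Cohomology is taken over the algebraic closure, and $\eu$ denotes Euler characteristics.

Over $\bar\FF$ or $\CC$, a \emph{Kummer sheaf} on $X^\circ$ will be a tensor product of sheaves $\ell_s^*\cL_\eta$ with $\ell_{s|X}\ne0$ and $\eta^{Q-1}=1$. Call a lisse sheaf on $\pi(X^\circ)$ \emph{admissible} if its pull-back to $X^\circ$ is a sum of Kummer sheaves. Its monodromy group is then finite of order prime to $p$. Let $D$ be the category of complexes on $Y$ whose cohomology sheaves are, on each stratum, successive extensions of admissible sheaves.

Along a smaller stratum $X_1^\circ$, a Kummer sheaf on $X^\circ$ is the product of one that is lisse there and one pulled back from $X/X_1$. Hence direct images of admissible sheaves lie in $D$, and $D$ is stable under duality, perverse truncation and perverse subquotients. Blowing up the flats in the projective closure of $X$, as in \cite[\S2]{DL3}, compactifies $X^\circ$ over the valuation ring by a relative normal crossing divisor. Since Kummer sheaves are tame, their direct images and their cohomology commute with specialization. So \cite[6.1.9, 6.1.10]{BBD} applies: the categories $D$ over $\bar\FF$ and over $\CC$ are equivalent, compatibly with restriction to strata, perversity and $R\Gamma_c$. We identify them.

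For $P\in D$, let $\eu_I(P)$ be the Euler characteristic of the stalk of $P$ at a point of $Z_I$. Over $\bar\FF$, put
$$\Phi(P)=R\Gamma_c(Y,P\otimes q^*\cL_\psi).$$

\begin{lem}\label{phi}
Let $P\in D$ be perverse.
\begin{enumerate}
\item The map $\Phi(P)\to R\Gamma(Y,P\otimes q^*\cL_\psi)$ is an isomorphism, and $\Phi(P)$ is concentrated in degree $0$. Thus $\Phi$ is exact.
\item If $P$ is defined over $\FF$ and pure of weight $w$, then $\Phi(P)$ is pure of weight $w$ and $H_c^j(Y,P)$ is pure of weight $w+j$.
\item We have $\dim\Phi(P)=\sum_{I\subset S}(-1)^{n-|I|}\eu_I(P)$.
\end{enumerate}
\end{lem}

\begin{proof}
For the isomorphism in (1) it suffices to treat, on a flat $X$, the extension by zero of a Kummer sheaf on $X^\circ$ (compare \cite[2.1]{DL2}). If $X^\circ=X$ this is the case of a quadratic Gauss sum. Otherwise $0\notin X^\circ$, and we may replace $X$ by its blow-up at $0$, which is a line bundle $\rho$ over the proper variety $\PP(X)$. It is enough to show that $R\rho_!\to R\rho_*$ is an isomorphism on our sheaf.

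Over an affine chart $B$ of $\PP(X)$ the sheaf is
$$\cA(b)\otimes\cL_\eta(t)\otimes\cL_\psi(t^2q(b))\quad\text{on } B\times\AA^1,$$
with $\cL_\eta$ extended by zero. Where $q(b)\neq0$, rescaling $t$ makes it, \'etale locally on $B$, an external product with $\cL_\eta(t)\otimes\cL_\psi(t^2)$, which is totally wild at infinity. The quadric $q(b)=0$ is transversal to all flats. Near it we therefore have, \'etale locally, $B=B'\times\AA^1$, with $q$ the second coordinate and $\cA$ coming from $B'$. The claim now follows from the K\"unneth formula and from the equality of the $!$ and $*$ Fourier transforms \cite[1.3.1.1]{La}, applied to the direct image of $\cL_\eta$ by $t\mapsto t^2$. As $Y$ is affine, Artin's vanishing theorem gives the rest of (1).

The purity of $\Phi(P)$ follows from (1). The same charts, without $\cL_\psi$, and the vanishing of $R\Gamma(\AA^1,\cL_\eta)$ show that $R\Gamma(Y,-)$ is the stalk at $0$ on $D$. Dually, $R\Gamma_c(Y,P)$ is the costalk at $0$. So its weights are both $\le w$ and $\ge w$, which gives (2).

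Both sides of (3) are additive on $D$, if the left one is read as an Euler characteristic. So let $\cN$ be admissible on $Z=\pi(X^\circ)$. By homogeneity $Rq_!\cN$ is lisse and tame on $\GG_m$, whence
$$\eu_c(Z,\cN\otimes q^*\cL_\psi)=\eu_c(Z\cap q^{-1}(0),\cN)-\eu_c(Z\cap q^{-1}(1),\cN).$$
The coverings involved have Galois groups of order prime to $p$, so this equals $\eu_c(X^\circ,q^*\cL_\psi)\,{\rm rk}\,\cN/|N_X|$ (see \cite{Il}). On every flat $X_1$ we have $\eu_c(X_1,q^*\cL_\psi)=(-1)^{\dim X_1}=\eu_c(X_{1,\RR})$. By inclusion and exclusion, $\eu_c(X^\circ,q^*\cL_\psi)=\eu_c(X^\circ_\RR)=|N_X|\eu_c(C\cap Z)$. This proves (3).
\end{proof}

\subsection{Hyperbolic stalks}\label{hyp}
Now work over $\CC$, and put $E(P)=i_C^!P$, where $i_C:C\to Y(\CC)$ is the inclusion. By \cite[Proposition 4.9(a)]{KS} (see also \cite[\S1]{FKS}), the $!$-restriction to $V_\RR$ of a perverse sheaf constructible for a complexified real arrangement is a sheaf in degree $0$, constant on faces. A perverse $P\in D$ is a direct summand of $\pi_*{}^p\cH^0\pi^*P$, and $\pi^{-1}(C)=V_\RR$. Hence $E$ is an exact functor from perverse objects of $D$ to sheaves on $C$ that are constant on faces. Moreover
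\begin{equation}\label{cone}
R\Gamma_c(Y,P)=R\Gamma_c(C,E(P)),
\end{equation}
since both sides are the costalk at the origin.

Let $e_I(P)$ be the rank of $E(P)$ on $C_I$. The stalk and the costalk of $P$ at a point have the same Euler characteristic. Computing the costalk at a point of $C_I$ from $E(P)$ gives $\eu_I(P)=\sum_{I'\subset I}(-1)^{n-|I'|}e_{I'}(P)$. Equivalently,
\begin{equation}\label{eI}
e_I(P)=\sum_{I'\subset I}(-1)^{n-|I'|}\eu_{I'}(P).
\end{equation}
So $e_I$ is invariant under duality, and $e_S(P)=\dim\Phi(P)$ by Lemma \ref{phi}. If $Z_I$ is open in $\supp P$, then $e_I(P)$ is the rank of $P$ on $Z_I$, which is positive.

\section{Composition factors}\label{s3}

\subsection{}\label{fact}
Let $\iota:U/G\to Y$ be the inclusion. Put $K=\iota_!\cL[n]$ and $\IC=\iota_{!*}\cL[n]$. By (\ref{eI}), $e_I(K)=1$ for all $I$. Hence for each $I$ exactly one geometric composition factor $P_I$ of $K$, counted with multiplicity, has $e_I\ne0$. A factor supported on $\bar Z_I$ must be $P_I$. So the factors have distinct supports and generic rank one.

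It follows that a subobject of $K$ is determined by the supports of its factors. All subquotients of $K$ are therefore defined over $\FF$. Each factor is pure, and a pure subquotient, being geometrically semisimple, is the direct sum of its factors over $\FF$.

\begin{lem}\label{socle}\
\begin{enumerate}
\item If $A\subset K$ is a subobject and $Z_I\subset\supp A$, then $P_I$ is a factor of $A$. In particular $\Sigma:=P_S$ is the only simple subobject of $K$, and $\Phi(A)=\Phi(K)$ whenever $A\ne0$.
\item The maps $H_c^j(Y,K)\to H_c^j(Y,\IC)$ are surjective.
\end{enumerate}
\end{lem}

\begin{proof}
If $\cN$ has rank one on $U/G$, then $E(R\iota_*\cN[n])$ is the direct image of a rank one local system on the open chamber. So it is the constant sheaf $\CC_C$.

Let $A^\vee$ be the Verdier dual of $A$. Then $E(A^\vee)$ is a quotient of $\CC_C$, so its non zero stalks lie over a closed set. This set contains $C\cap Z$ for every stratum $Z$ open in $\supp A$. As $X^\circ_\RR$ is dense in $X_\RR$, it contains $C\cap\supp A$. Thus $e_I(A)=e_I(A^\vee)\neq0$. Every non empty support contains $Z_S$, and (1) follows.

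Similarly $E(\IC)$ is a subsheaf of $\CC_C$, hence the extension by zero of $\CC_O$ for an open set $O\subset C$. All stalks of $E(K)$ are lines, so the surjection $E(K)\to E(\IC)$ is an isomorphism over $O$. By adjunction it splits, and (2) follows from (\ref{cone}).
\end{proof}

\subsection{}\label{prov}
Let $\gamma$ be the Frobenius eigenvalue on the line $\Phi(K)$:
$$\gamma=(-1)^n\sum_{y\in(U/G)(\FF)}\tau_\chi(y)\psi(q(y)).$$
Write its weight as $n-a^*(S)$, and define $a^*(I)$ in the same way from $(V,G_I,q)$. Choose a flat $X_0$ with $\supp\Sigma=\pi(X_0)$, and put
$$\theta^*=\gamma/\varepsilon(X_0),\qquad r^*=n-\dim X_0 .$$
In section \ref{s6} we identify $a^*,r^*,\theta^*$ with $a,r,\theta_G(\chi)$.

\begin{lem}\label{wt}
The factor $P_I$ has weight $n-a^*(I)$. Over the open union $\Omega$ of the strata whose closure contains $Z_I$, it is a subobject of $K$. Finally, $Z_I\subset\supp\Sigma$ if and only if $a^*(I)=a^*(S)$.
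\end{lem}

\begin{proof}
Let $w$ be the least weight of $K_{|\Omega}$, and let $A\subset K$ be the part of weight $\le w$. Its support meets $\Omega$, hence contains $Z_I$. By Lemma \ref{socle}, $P_I$ is a factor of $A$. Now $A_{|\Omega}$ is pure and $P_{I|\Omega}\ne0$. So $P_I$ has weight $w$, and $P_{I|\Omega}$ is a summand of $A_{|\Omega}$. For $I=S$ we have $\Omega=Y$, and Lemma \ref{phi}(2) shows that the least weight of $K$ is $n-a^*(S)$.

For general $I$, let $\Omega'\subset V/G_I$ be defined by $\ell_s\neq0$ for all $s\notin G_I$. It meets every stratum of $V/G_I$, and $\Omega'\to\Omega$ is \'etale and surjective. The pull-back of $K$ is the sheaf $K$ of $(V,G_I,q)$, tensored with a lisse sheaf of rank one and weight $0$. Hence $w=n-a^*(I)$.

The lowest weight part of $K$ is semisimple, so it is $\Sigma$. Thus $a^*(I)=a^*(S)$ means $P_I=\Sigma$. By Lemma \ref{socle}(1) this means $Z_I\subset\supp\Sigma$.
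\end{proof}

\section{Reduction to a flat}\label{s4}

\subsection{}
Let $P$ be a composition factor of $K$, with support $\pi(X)$, and put $m=\dim X$. It is the intermediate extension of $\cN[m]$, for a sheaf $\cN$ of rank one on $Z=\pi(X^\circ)$. Let $G'$ be the subgroup of $N_X$ generated by the reflections it contains. Then $(X,G',q_{|X})$ is a Coxeter arrangement over $\FF$. We mark the objects attached to it with a prime. Let $\nu:Y'=X/G'\to Y$ be the natural finite map.

\begin{lem}\label{unram}
Let $H\subset X$ be a flat of dimension $m-1$ which is not a reflection hyperplane of $G'$. Then the pull-back $\cM$ of $\cN$ to $X^\circ$ is unramified along $H$, and no factor of $K$ has support $\pi(H)$.
\end{lem}

\begin{proof}
We work over $\CC$. Take $x\in H^\circ_\RR$ and let $C_I$ be the face containing $\pi(x)$. An element of $N_X$ fixing $x$ fixes $H$ pointwise, so it is trivial by hypothesis. Thus $X\to X/N_X$ is a local isomorphism at $x$.

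The sheaf $P$ is the direct image of the intermediate extension of $\cN[m]$ to $X/N_X$. By base change, $E(P)_{\pi(x)}$ has as a direct summand the stalk at $x$ of the $!$-restriction to $X_\RR$ of the intermediate extension of $\cM[m]$. If $\cM$ is ramified along $H$, this extension is the full direct image near $x$. The stalk then has dimension $2$, one for each side of $H_\RR$. If $\cM$ is unramified, the stalk has dimension $1$.

Since $e_I(P)\le1$, the second case holds and $P_I=P$. A factor with support $\pi(H)=\bar Z_I$ would also be $P_I$, which is impossible.
\end{proof}

\begin{prop}\label{red}
There exist a parameter $\chi'$ for $G'$ and a constant $\lambda$ such that $P$ is a direct summand of $\nu_*\IC'\otimes\lambda^{\deg}$ over $\FF$, and $\theta^*=\lambda\,(\theta^*)'$.
\end{prop}

Here $\lambda^{\deg}$ is the geometrically constant sheaf on which Frobenius acts by $\lambda$.

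\begin{proof}
By Lemma \ref{unram}, the sheaf $\nu^*\cN$ on $X^\circ/G'$ extends to a lisse sheaf $\cN'$ of rank one on $U'/G'$. Its geometric order is prime to $p$. Now $Y'$ is an affine space, and the $\Delta'_c$ are reduced equations of the components of the complement of $U'/G'$. By Kummer theory, $\cN'$ is geometrically $\bigotimes_c(\Delta'_c)^*\cL_{\eta_c}$ for unique tame characters $\eta_c$. By uniqueness these are Frobenius invariant, so they are characters of $\FF^\times$. With $\chi'_c=\phi\eta_c$ we get $\cN'=\cL'\otimes\lambda^{\deg}$ for some $\lambda$. The trace $\nu_*\nu^*\cN\to\cN$ is a split surjection on $Z$. Taking intermediate extensions gives the first assertion.

Let $K^\circ$ be the extension by zero of $\nu^*\cN[m]$ to $Y'$. By Lemma \ref{wt}, $\cN[m]$ embeds in $K$ over an open set in which $Z$ is closed. Adjunction and the trace give a non zero map $\nu_*K^\circ\to K$. Let $\cB$ be the restriction of $\cN'$ to $(U'\setminus X^\circ)/G'$, extended by zero. Its support has dimension $\le m-1$, so we have an exact sequence of perverse sheaves
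$$0\to\cB[m-1]\to K^\circ\to K'\otimes\lambda^{\deg}\to0 .$$
By the last assertion of Lemma \ref{unram}, the image of $\nu_*\cB[m-1]$ in $K$ has support of dimension $\le m-2$. It thus lies in degrees $\ge2-m$. It receives no non zero map from a sheaf placed in degree $1-m$, so it is zero. We obtain a non zero map
$$u:\nu_*K'\otimes\lambda^{\deg}\longrightarrow K .$$
By Lemma \ref{socle}(1), $\Phi(u)$ is surjective. Its source and target are lines, hence $\gamma=\lambda\gamma'$.

Since $\Phi(\nu_*\Sigma')=\Phi(\nu_*K')$, the map $u$ does not kill $\nu_*\Sigma'$. The latter is geometrically semisimple, and all its summands have support $\pi(X'_0)$. Its image is therefore $\Sigma$, and $\pi(X_0')=\pi(X_0)$. So $X'_0$ and $X_0$ are conjugate under $G$, and $\varepsilon(X_0')=\varepsilon(X_0)$.
\end{proof}

\section{Calculation of the Frobenius action}\label{s5}

\begin{prop}\label{frob}
If $P$ is $K$ or one of its composition factors, Frobenius acts on $H_c^j(Y,P)$ as the scalar $\theta^*Q^j$. Moreover
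\begin{equation}\label{dim}
\dim H_c^{n-i}(Y,K)=(-1)^i\sum_{a^*(I)=a^*(S)-r^*+i}(-1)^{|I|}.
\end{equation}
\end{prop}

\begin{proof}
We use induction on $n$. If $G$ is trivial, then $K=\bar\QQ_\ell[n]$ and $\theta^*=1$, and the result is clear. Assume $G\neq1$. For factors $P\ne\IC$, the assertion follows from Proposition \ref{red} and the induction hypothesis.

Consider the $\GG_m$-bundle $\rho:U\to\PP(U)$. If $\pi^*\cL$ is geometrically non trivial on the fibres, then $R\rho_!\pi^*\cL=0$. Otherwise $\pi^*\cL$ descends to $\PP(U)$. In both cases $R^2\rho_!\pi^*\cL=(R^1\rho_!\pi^*\cL)(-1)$, equivariantly. The Leray spectral sequence degenerates, because any $\ell_s$ trivializes the bundle. Taking $G$-invariants gives Frobenius modules $A^j$ and exact sequences
\begin{equation}\label{wang}
0\to A^j\to H_c^j(Y,K)\to A^{j-1}(-1)\to0 .
\end{equation}
Suppose $A^j$ has an eigenvalue $\alpha\ne\theta^*Q^j$. Then $\alpha$ occurs in $H^j_c(Y,K)$ and $Q\alpha$ occurs in $H_c^{j+1}(Y,K)$. Neither can come from a factor other than $\IC$. By Lemma \ref{phi}(2) their weights are $n+j$ and $n+j+1$, which is absurd, since they differ by $2$. Hence $\theta^*Q^j$ is the only possible eigenvalue on $H^j_c(Y,K)$. By Lemma \ref{socle}(2) the same holds for $H^j_c(Y,\IC)$.

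The weight of $\theta^*Q^j$ is $r^*-a^*(S)+2j$. Let $\gr_{n-b}K$ be the graded piece of weight $n-b$. By Lemma \ref{phi}(2), $H_c^j(Y,\gr_{n-b}K)$ vanishes unless
$$j=n-r^*+a^*(S)-b .$$
The spectral sequence of the weight filtration degenerates, as the eigenvalues in different degrees differ. So, for $j$ and $b$ related in this way,
$$H_c^j(Y,K)\simeq H^j_c(Y,\gr_{n-b}K).$$
By (\ref{cone}) and Lemma \ref{wt}, $\eu_c(Y,\gr_{n-b}K)=\sum_{a^*(I)=b}(-1)^{n-|I|}$. This gives (\ref{dim}).

It remains to exclude Jordan blocks. The weights of $K$ are $\le n$, and $\gr_nK=\IC$ because $K$ has no quotient supported outside $U/G$. For $b>0$, $\gr_{n-b}K$ is a direct sum of factors other than $\IC$, so Frobenius is scalar on its cohomology. Let $j$ correspond to $b=0$. Then $H_c^{j+1}(Y,K)=0$, so $A^j=0$. By (\ref{wang}), $H^j_c(Y,\IC)=H^j_c(Y,K)$ embeds in $H_c^{j-1}(Y,K)(-1)$, on which Frobenius is scalar.
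\end{proof}

\section{Calculation of the constants}\label{s6}

For equal parameters, the next two statements are contained in Theorem \ref{mac}.

\begin{lem}\label{aa}
We have $a^*(I)=a(I)$ for all $I$.
\end{lem}

\begin{proof}
Both vanish for $I=\emptyset$. By induction it suffices to prove, for $S\neq\emptyset$, that $\sum_I(-1)^{|I|}a^*(I)=\sum_I(-1)^{|I|}a(I)$. Over $\CC$, let $h^*_i=\dim H_i(U/G,\cL)=\dim H_c^{n-i}(Y,K)$. By (\ref{dim}), the first sum is $\sum_i(-1)^ii\,h^*_i$.

The standard generators of the Artin group act on $\cL$ by $-\zeta_c$, where the $\zeta_c$ are the values of the $\chi_c$ at some generator of $\FF^\times$. Let them act by $-\zeta_cT$ on the local ring $\CC[T]_{(T-1)}$, and let $M_i$ be the homology of $U/G$ with these coefficients. By \cite{Sa,DS} it is computed by the free complex with a generator $v_I$ in degree $|I|$ for each $I\subset S$, and
$$\partial v_I=\sum_{s\in I}\pm\frac{W_I(\zeta T)}{W_{I\setminus s}(\zeta T)}\,v_{I\setminus s},$$
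with the simplicial signs. Multiplying $v_I$ by $W_I(\zeta T)$ embeds it in the acyclic augmented complex of a simplex. Since $W_I(\zeta T)$ vanishes to order $a(I)$ at $T=1$, we get $\sum(-1)^i\dim M_i=-\sum(-1)^{|I|}a(I)$.

An orbit of the circle action on $U/G$ acts trivially on homology, and acts on the coefficients by a constant multiple of $T^{2N}$. So $T-1$ kills $M_i$, and $h^*_i=\dim M_i+\dim M_{i-1}$. Therefore $\sum(-1)^ii\,h^*_i=-\sum(-1)^i\dim M_i$, as required.
\end{proof}

In type $B_n$ the following sum is of the Selberg type evaluated by Evans \cite{Ev}.

\begin{prop}\label{two}
For every parameter, $\gamma=\varepsilon(V)\prod_mg(\chi^m)^{k_S(m)}$.
\end{prop}

\begin{proof}
Both sides are multiplicative for products of arrangements. By Theorem \ref{mac} we may assume that $G$ is irreducible with two classes of reflections. Let $R(\chi_1,\chi_2)$ be the quotient of the two sides. Then $R(\chi,\chi)=1$. Since $\sum_mk_S(m)=0$, Lemma \ref{aa} gives $|R|=1$, over every finite extension of $\FF$. We shall show that $R$ is a homomorphism in $\chi_1$, and so by symmetry in $\chi_2$. This suffices, since a bicharacter of a cyclic group which is trivial on the diagonal is trivial.

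First, $R(1,\chi_2)=1$. Indeed, let $G_2$ be generated by the second class, which is then its set of reflections. For $\chi_1=1$, $\Phi(K)$ is the part of $H^n_c(U,\Delta_2^*\cL_{\chi_2}\otimes q^*\cL_\psi)$ on which $G$ acts by $\det$. Points fixed by a reflection contribute nothing to this part, so we may replace $U$ by $\{\Delta_2\ne0\}$. Hence the line $\Phi(K)$ is contained in, and so equal to, the corresponding line for $G_2$. Counting separating hyperplanes shows that $W_S(1,t)$ is $[G:G_2]$ times the Poincar\'e polynomial of $G_2$. Now apply Theorem \ref{mac} to $G_2$.

Next fix $\chi_2$. With $\cL$ attached to $(1,\chi_2)$, put $\cH=R\Delta_{1!}(\cL\otimes q^*\cL_\psi)[n]$ on $\GG_m$. For every tame character $\eta$ of finite order, the Mellin transform $R\Gamma_c(\GG_m,\cH\otimes\cL_\eta)$ is the line $\Phi(K)$ for $(\eta,\chi_2)$, in degree $0$. Taking $\eta$ general, we see that ${}^p\cH^i(\cH)$ has Euler characteristic $1$ for $i=0$, and $0$ otherwise. So for $i\ne0$ it is geometrically an extension of sheaves $\cL_\eta[1]$ \cite[8.5.2]{Ka}, with $\eta$ of finite order by quasi-unipotence. It vanishes for $i<0$, as $\Delta_1$ is affine. A largest $i>0$ for which it is non zero would give a Mellin transform in degree $i+1$. Hence $\cH$ is perverse.

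Extend $\cH\otimes\cL_\eta$ by zero to $\AA^1$. Its $H^{-1}(\AA^1,-)$ vanishes. Its map $H_c^0(\AA^1,-)\to H^0(\AA^1,-)$ is injective, because the isomorphism of Lemma \ref{phi}(1) factors through it. So its generic stalk has no invariants under inertia at $\infty$. As this holds for all $\eta$, $\cH$ is totally wild at $\infty$.

A perverse sheaf on $\GG_m$ which has Euler characteristic $1$ and is totally wild at $\infty$ has no factor $\cL_\eta[1]$, so it is geometrically simple. By Katz's classification \cite[8.5.3]{Ka} it is geometrically a multiplicative translate of a possibly empty $!$-convolution of sheaves $\cL_\psi\otimes\cL_{\rho_k}[1]$; conversely, such convolutions have these properties. Over a large finite field its Mellin transform is then a constant times $\eta(\mu)\prod_kg(\eta\rho_k)$, where $\mu$ is the translation. Thus the absolute values of the Mellin transform determine the $\rho_k$, and the sheaf is isomorphic to none of its non trivial translates.

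This applies to $\cH$. For $m_1>0$ it also applies to the direct image of $\cL_\psi\otimes\cL_{\chi_2^{m_2}}[1]$ by $x\mapsto x^{m_1}$, whose Mellin transform at $\chi_1$ is $g(\chi^m)$. Let $\cA^\pm$ be the convolution of the latter sheaves, with multiplicities $\max(\pm k_S(m),0)$. Since $|R|=1$, $\cH*\cA^-$ is geometrically the translate of $\cA^+$ by a unique $\mu$, which therefore lies in $\FF^\times$. By simplicity the two sheaves differ over $\FF$ by a constant twist. Hence $R(\chi_1,\chi_2)=R(1,\chi_2)\chi_1(\mu)=\chi_1(\mu)$.
\end{proof}

\subsection{Proof of Theorem \ref{main}}
By Lemmas \ref{wt} and \ref{aa}, $\supp\Sigma$ is the union of the $Z_I$ with $a(I)=a(S)$. Its open stratum is $Z_J$, for any $J$ as in \ref{defs}. So we may take $X_0=X_J$, and $r^*=r$. Since $\varepsilon(V)=\varepsilon(X_J)\varepsilon(V_J)$, Proposition \ref{two} gives $\theta^*=\theta_G(\chi)$. As $H_c^{2n-i}(U/G,\cL)=H_c^{n-i}(Y,K)$, the theorem follows from Proposition \ref{frob}.\qed

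\section{From Gauss sums to Hodge numbers}\label{s7}

\subsection{Proof of Theorem \ref{hodge}}
Put $M=2N$. Choose a number field $k\subset\CC$ containing $\ee(1/2M)$, over which $G$, the $\ell_s$ and an invariant positive form $q$ are defined. Enlarge it so that $\prod_s(q(\ell_s)/4)$ is an $M$-th power and all $\discr q_{|V_J}$ are squares. Choose $\ell$ totally split in $k$; the isomorphism $\CC\simeq\bar\QQ_\ell$ then embeds $k$ in $\QQ_\ell$. Let $\FF$ be the residue field at a prime of $k$ outside a suitable finite set.

For $\xi\in\frac1M\ZZ/\ZZ$, define a character $\omega^\xi$ of $\FF^\times$ as follows. In the direct image of the constant sheaf by $z\mapsto z^M$, the sheaf $\cL_{\omega^\xi}$ is the summand on which pull-back by $z\mapsto\ee(1/M)z$ acts as $\ee(\xi)$. The pull-back of this covering by $\Delta$ is $F\times\GG_m\to U/G$, $(x,z)\mapsto zx$, with deck transformation $(x,z)\mapsto(h^{-1}x,\ee(1/M)z)$. So for equal parameters $\chi=\omega^{-\beta}$,
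$$H_c^*(U/G,\cL)=H_c^*(F)_\beta\otimes H_c^*(\GG_m).$$
Put $b_i=\dim H^i(F)_\beta$, which is also the dimension of the conjugate eigenspace. By Poincar\'e duality, $h_i=b_i+b_{i-1}$. Theorem \ref{main} now gives the stated dimensions. For $\beta=0$ all $a(I)$ vanish, and so do all $b_i$. For $\beta\neq0$, the theorem and duality also show that Frobenius acts on $H^i(F)_\beta$ as the scalar $Q^i/\theta_G(\omega^\beta)$.

Assume $H^i(F)_\beta\ne0$. Since $g(\omega^\beta)g(\omega^{-\beta})=Q$, we have
$$\theta_G(\omega^\beta)=Q^{-n}\prod_{v=1}^Lg(\omega^{\xi_v}),$$
where the list $(\xi_v)$ consists of $r$ times $1/2$, $n$ times $1-\beta$, and the non zero $\{d_k\beta\}$. This number is independent of $\psi$, being determined by a Frobenius eigenvalue of $F$. Hence $|\xi|=\sum\xi_v$ is an integer.

Consider the Fermat hypersurface $\sum_vx_v^M=0$ in $\PP^{L-1}$. Its middle cohomology contains a line on which pull-back by $x_v\mapsto\ee(1/M)x_v$ acts as $\ee(\xi_v)$, for each $v$. Classically, this line has Frobenius eigenvalue $Q^{-1}\prod g(\omega^{\xi_v})$ and Hodge type $(L-1-|\xi|,|\xi|-1)$; see \cite[\S7]{De}. Its Tate twist $\Lambda$ by $n-1$ thus has eigenvalue $\theta_G(\omega^\beta)$ and type
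$$(L-|\xi|-n,\ |\xi|-n)=(t(1-\beta),\,t(\beta)).$$
By Chebotarev's theorem, the $\QQ_\ell$-representation $H^i(F)_\beta$ of ${\rm Gal}(\bar k/k)$ is a direct sum of copies of $\Lambda^\vee(-i)$. In particular the two have the same weight. The de Rham comparison isomorphism at $\ell$ is filtered and functorial for arbitrary varieties \cite{Be}, so it respects our eigenspaces. Hence the two Hodge filtrations jump at the same place, and $H^i(F)_\beta$ has type $(i-t(1-\beta),i-t(\beta))$.\qed

\subsection{Examples}
Let $G$ be the symmetric group on $ld$ or $ld+1$ letters, and let $\beta=b/d$ be in lowest terms. Then $r=l(d-1)$ and $t(\beta)=l(d-1-b)$. The space $H^{l(d-2)}(F)_\beta$, which is a line by \cite{DPS}, has type $(l(d-1-b),l(b-1))$.

Let $G$ be of type $E_8$. For $30\beta=1,7,11,13$, the line $H^7(F)_\beta$ has type $(7,0)$, $(6,1)$, $(5,2)$, $(4,3)$ respectively. For $\beta=1/4$, the lines $H^4(F)_\beta$ and $H^7(F)_\beta$ have types $(4,0)$ and $(7,3)$.

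\subsection{Conclusion}\label{concl}
Take equal parameters of order $d$, and let $\zeta$ be a primitive $d$-th root of unity. By Theorem \ref{rec}, $T_G/\Theta_G$ is the value at $z=Q$ of $u_G(z)=\sum_I(-1)^{|I|}z^{-a(I)}$, and
$$\sum_{I\subset S}(-1)^{|I|}u_{G_I}(z)=z^{-a(S)}.$$
For $G\neq1$, let $b_i$ be the multiplicity of $-\zeta$ on $H^i(F)$. The Wang sequence gives $h_i=b_i+b_{i-1}$, so by Theorem \ref{main}
$$u_G(z)=z^{r-a(S)}(1-z^{-1})\sum_i(-1)^ib_iz^{-i}.$$
Hence $-u_G'(1)$ is the order of $Z(-T,G)$ at $T=\zeta^{-1}$. It vanishes when the diagram is disconnected, because $u_G$ is multiplicative in the components. Differentiating the recursion at $z=1$ therefore says that the two sides of Theorem \ref{old} have the same order at every root of unity.

Two limits of these results should be noted. They concern $\ell$-adic and Hodge realizations, and we do not prove an identity in the Grothendieck ring of varieties. Also, they do not extend as stated to complex reflection groups. The group $G_{12}$ has degrees $6$ and $8$ and discriminant $x^4-y^3$, and $-h^*$ has eigenvalues of order $12$, which divides neither degree.

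\begin{thebibliography}{99}

\bibitem{Be} A. Beilinson, \emph{$p$-adic periods and derived de Rham cohomology}, J. Amer. Math. Soc. 25 (2012).

\bibitem{BBD} A. Beilinson, J. Bernstein, P. Deligne, \emph{Faisceaux pervers}, Ast\'erisque 100 (1982).

\bibitem{CMS} F. Callegaro, D. Moroni, M. Salvetti, \emph{Cohomology of affine Artin groups and applications}, arXiv:0705.2823.

\bibitem{CS} F. Callegaro, M. Salvetti, \emph{Integral cohomology of the Milnor fibre of the discriminant bundle associated with a finite Coxeter group}, C. R. Math. Acad. Sci. Paris 339 (2004).

\bibitem{DPS} C. De Concini, C. Procesi, M. Salvetti, \emph{Arithmetic properties of the cohomology of braid groups}, Topology 40 (2001).

\bibitem{DPSS} C. De Concini, C. Procesi, M. Salvetti, F. Stumbo, \emph{Arithmetic properties of the cohomology of Artin groups}, Ann. Scuola Norm. Sup. Pisa 28 (1999).

\bibitem{DS} C. De Concini, M. Salvetti, \emph{Cohomology of Artin groups}, Math. Res. Lett. 3 (1996).

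\bibitem{De} P. Deligne, \emph{Hodge cycles on abelian varieties}, in Lecture Notes in Math. 900, Springer, 1982.

\bibitem{DL1} J. Denef, F. Loeser, \emph{Regular elements and monodromy of discriminants of finite reflection groups}, Indag. Math. 6 (1995).

\bibitem{DL2} J. Denef, F. Loeser, \emph{Character sums associated to finite Coxeter groups}, Trans. Amer. Math. Soc. 350 (1998).

\bibitem{DL3} J. Denef, F. Loeser, \emph{Macdonald integrals and monodromy}, arXiv:math/0103094.

\bibitem{DeLe} G. Denham, N. Lemire, \emph{Equivariant Euler characteristics of discriminants of reflection groups}, Indag. Math. 13 (2002).

\bibitem{Et} P. Etingof, \emph{Supports of irreducible spherical representations of rational Cherednik algebras of finite Coxeter groups}, arXiv:0911.3208.

\bibitem{Ev} R. Evans, \emph{The evaluation of Selberg character sums}, Enseign. Math. 37 (1991).

\bibitem{FKS} M. Finkelberg, M. Kapranov, V. Schechtman, \emph{Fourier--Sato transform on hyperplane arrangements}, arXiv:1712.07432.

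\bibitem{Fr} E. Frenkel, \emph{Cohomology of the commutator subgroup of the braid group}, Funct. Anal. Appl. 22 (1988).

\bibitem{Ho} J. Hoffstein, \emph{Theta functions on the $n$-fold metaplectic cover of ${\rm SL}(2)$, the function field case}, Invent. Math. 107 (1992).

\bibitem{Il} L. Illusie, \emph{Th\'eorie de Brauer et caract\'eristique d'Euler--Poincar\'e (d'apr\`es P. Deligne)}, Ast\'erisque 82--83 (1981).

\bibitem{KS} M. Kapranov, V. Schechtman, \emph{Perverse sheaves over real hyperplane arrangements}, Ann. of Math. 183 (2016).

\bibitem{Ka} N. Katz, \emph{Exponential sums and differential equations}, Ann. of Math. Studies 124, Princeton, 1990.

\bibitem{La} G. Laumon, \emph{Transformation de Fourier, constantes d'\'equations fonctionnelles et conjecture de Weil}, Publ. Math. IH\'ES 65 (1987).

\bibitem{LS} I. Losev, S. Shelley-Abrahamson, \emph{On refined filtration by supports for rational Cherednik categories $\mathcal O$}, Selecta Math. 24 (2018).

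\bibitem{Ma} I. G. Macdonald, \emph{The Poincar\'e series of a Coxeter group}, Math. Ann. 199 (1972).

\bibitem{Pa} G. Paolini, \emph{On the local homology of Artin groups of finite and affine type}, arXiv:1709.01358.

\bibitem{Sa} M. Salvetti, \emph{The homotopy type of Artin groups}, Math. Res. Lett. 1 (1994).

\bibitem{Saw} W. Sawin, \emph{General multiple Dirichlet series from perverse sheaves}, arXiv:2209.13072.

\end{thebibliography}

\end{document}
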